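\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\bph}{\bar\varphi}
\newcommand{\Err}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Global stability for FAST TCP on arbitrary networks\\ with heterogeneous delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
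\maketitle

\begin{abstract}
We prove that the congestion control algorithm FAST TCP converges to its equilibrium from all initial data, on every network, in the flow models with static, integrator and joint link dynamics. For the discrete-time self-clocking model, an explicit Lyapunov function gives geometric convergence for every gain in $(0,1]$. In the presence of feedback delays, each source needs only to satisfy a condition on its own gain and lag. For static and integrator links, the condition is that the gain times the mean lag is at most $1$, and this constant is optimal for continuously updated windows. For the joint model with a lag of one round trip, all gains up to $9/10$ are allowed. The delays may be heterogeneous, state-dependent and distributed over the whole past, and the sources may update asynchronously.
\end{abstract}

\section{Introduction}

This paper is concerned with the large-time behavior of the window recursion
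\begin{equation}\label{FAST}
w_i\ \longleftarrow\ (1-\ga_i)w_i+\ga_i\Big(\frac{d_i}{d_i+\bar q_i}\,w_i+\al_i\Big),\qquad i=1,\dots,N,
\end{equation}
which defines the congestion control algorithm FAST TCP of Wei, Jin, Low and Hegde \cite{WJLH}. Here $w_i$ is the number of packets that source $i$ keeps in flight, $d_i$ is its round-trip propagation time, $\al_i>0$ is the number of packets it aims to keep queued, and $\ga_i\in(0,1]$ is a gain. The quantity $\bar q_i$ is a delayed and averaged measurement of the queueing delay on its route. (We omit a cap at $2w_i$, which is inactive when $w_i\ge\al_i$.) The sources are coupled through the queues at the links that they share. The resulting system is nonlinear, it has a different delay for each source, and it is not smooth, because the set of congested links changes with time. Its equilibrium is the weighted proportionally fair allocation of \cite{KMT}. The basic stability problem is whether this equilibrium attracts all solutions on an arbitrary network.

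The known results depend on the description of the links. For links which integrate their excess load, Wang, Wei and Low \cite{WWL} proved global stability on general networks when there is {\it no feedback delay}. For their discrete-time model of self-clocking, in which the links are static, they obtained {\it local} stability on general networks with a {\it common} delay, and global stability for a {\it single link} without delay. Global results with delays were given by Choi et al.\ \cite{CKLL,CKWLL,CKL}, always for a single link. Tang et al.\ \cite{TJAL} and Jacobsson et al.\ \cite{JATLH} combined self-clocking and integration in a more accurate joint model, and proved {\it linear} stability for a single link and arbitrary round-trip times. The global results in \cite{Papa,PeetLall}, sometimes also quoted under the name FAST, concern a rate-based algorithm different from \eqref{FAST}. To our knowledge, the global stability of \eqref{FAST} on general networks has remained open in all three link models when delays are present, and in the self-clocking model even without delays.

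We solve this problem for a system which contains the three link models. No condition is imposed on the routes, the capacities, the number of sources or the ratios between delays. It should be stressed that the results are about flow models, in which a source has the same rate at all links of its route, up to a time shift. Finer models, which resolve bursts within a round trip, have additional modes of instability \cite{TAJ}, and we make no claim about them.

Our method is to show that each source is strictly passive from queueing delay to rate, for signals of any amplitude. That the links are passive, and that this may be used to treat the sources one at a time, is known from Wen and Arcak \cite{WenArcak}. The new point is the estimate for a delayed source. It rests on two observations. First, when time is counted in the round trips of the source itself, its supply rate is exactly a quadratic form, and its state-dependent delay is a convolution. Second, the normalized decrement of the window always lies {\it between} the relative error of the window and the relative error of the measured round-trip time. These facts reduce the nonlinear problem to an inequality for a Fourier multiplier. To pass from a strict margin to exponential decay we use exponential weights and an exponential moment of the delay kernels, a standard device for equations with infinite delay (see e.g.\ \cite[Section 3]{Faria}).

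Section 2 describes the model. Section 3 treats the discrete-time self-clocking model, together with a variant whose stability does not depend on the delays. Section 4 contains the main theorem and the proof that its constant is optimal. Explicit ranges of gains are worked out in Section 5.

\section{The model and notation}

There are finitely many links $l$, with capacities $c_l>0$, and sources $i=1,\dots,N$, with parameters $d_i,\al_i,\ga_i>0$. Each source uses a nonempty set of links, and we write $l\in i$ or $i\ni l$ if $i$ uses $l$. Let $\tau_{li}\ge0$ be the forward delay from $i$ to $l$, and $\tau=\max\tau_{li}$. If $p_l(t)\ge0$ is the queueing delay at link $l$ and $x_i(t)$ is the rate of source $i$, set
\begin{equation}\label{qy}
q_i(t)=\sum_{l\in i}p_l(t+\tau_{li}),\qquad T_i(t)=d_i+q_i(t),\qquad y_l(t)=\sum_{i\ni l}x_i(t-\tau_{li}).
\end{equation}
Thus $T_i(t)$ is the round-trip time (RTT) of the packets sent at time $t$; the source learns it only later. The links and the rates satisfy
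\begin{gather}
y_l-c_l\le b_l\,p_l',\quad\text{with equality where }p_l>0,\label{link}\\
x_i=w_i/T_i+\be_i w_i',\label{rate}
\end{gather}
for constants $b_l\ge0$ and $\be_i\in\{0,1\}$. A derivative with a zero coefficient is omitted. The {\it static} model is the case $b_l=0$, $\be_i=0$; the {\it integrator} model is $b_l>0$, $\be_i=0$; and the {\it joint} model is $b_l>0$, $\be_i=1$. For a physical queue, $b_l$ is the full capacity of the link and $c_l$ is the capacity left by constant cross traffic.

Each source has a clock $n=n_i(t)$, with arbitrary initial value, defined by
$$
\frac{dn_i}{dt}=\frac1{\Delta_i},\qquad\text{where either }\ \Delta_i=\la_i\ \text{ ({\it timer})\quad or }\ \Delta_i=\la_iT_i(t)\ \text{ ({\it RTT clock})},
$$
and $\la_i>0$ is a constant. Functions attached to source $i$ are regarded as functions of $t$ or of $n$, as convenient. Feedback delay and averaging are described by a probability measure $K_i$ on $[0,\infty)$. A source is either {\it continuous}, in which case we put
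$$
D_if=\frac{df}{dn},\qquad (A_if)(n)=\int f(n-s)\,dK_i(s),
$$
or {\it sampled}, in which case $w_i$ is constant on each clock interval $[k,k+1)$, $k\in\mathbb Z$, and
$$
(D_if)(n)=f(n+1)-f(n),\qquad (A_if)(n)=\int_{\lfloor n\rfloor}^{\lfloor n\rfloor+1}\!\!\int f(\sigma-s)\,dK_i(s)\,d\sigma .
$$
In both cases the window obeys
\begin{equation}\label{window}
D_iw_i=\ga_i(\al_i-\bph_iw_i),\qquad \bph_i=\frac{A_iq_i}{d_i+A_iq_i}.
\end{equation}
For a sampled source this is exactly \eqref{FAST}, with $\bar q_i=A_iq_i$. With an RTT clock, a fixed lag in $n$ is a state-dependent delay of threshold type in $t$. Sources and links of different kinds may be present in the same network.

\begin{defn}\label{sol}
A {\bf solution} consists of locally bounded Borel functions $p_l\ge0$ and $w_i>0$ on $[0,\infty)$, and of bounded Borel histories $q_i\ge0$ on $(-\infty,0)$, with the following properties. The function $p_l$ is locally absolutely continuous if $b_l>0$, and so is $w_i$ if source $i$ is continuous. Relations \eqref{rate} and \eqref{window} hold for a.e.\ $t\ge0$ (for a sampled source, \eqref{window} holds at each update after time $0$), and \eqref{link} holds for a.e.\ $t\ge\tau$.
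\end{defn}

Our results apply to every solution. If $\tau_{li}$ is the sum of a number depending on $l$ and a number depending on $i$, as is always the case for a single link, shifts of the time variables reduce the system to one with $\tau=0$; the whole feedback delay is then carried by the $K_i$. For other forward delays the system is of mixed type, and we do not discuss the existence of solutions.

Let $x^*$ be the unique maximizer of $\sum_i\al_i\log x_i$ subject to $\sum_{i\ni l}x_i\le c_l$ for all $l$. Put
$$
q_i^*=\al_i/x_i^*,\quad T_i^*=d_i+q_i^*,\quad w_i^*=x_i^*T_i^*,\quad y_l^*=\sum_{i\ni l}x_i^*,\quad s_l^*=c_l-y_l^*\ge0 .
$$
The Lagrange multipliers form the nonempty compact polytope
$$
P^*=\Big\{p\ge0:\ \sum_{l\in i}p_l=q_i^*\ \text{for all } i,\ \ \sum_ls_l^*p_l=0\Big\}.
$$
We make no rank assumption on the routes, so $P^*$ need not be a single point. By \eqref{link}, the slack $s_l=c_l+b_lp_l'-y_l$ satisfies $s_l\ge0$ and $p_ls_l=0$. Since $y_l-y_l^*=b_lp_l'+s_l^*-s_l$, we obtain
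\begin{equation}\label{linkpass}
(p_l-p_l^*)(y_l-y_l^*)\ge b_l(p_l-p_l^*)p_l'+s_l^*p_l\qquad\text{for all }p^*\in P^*.
\end{equation}

When a single source is considered, its index is dropped, and we use the notation
$$
\theta=\frac{q^*}{T^*}=\frac{\al}{w^*},\quad \mu=1-\theta,\quad z=\frac w{w^*}-1,\quad v=\frac T{T^*}-1,\quad \bar v=Av,\quad \ph=\frac qT,\quad u=\ph-\theta .
$$
Note that $\theta,\mu\in(0,1)$. From $(1-\ph)(1+v)=\mu=(1-\bph)(1+\bar v)$ we get $u=(1-\ph)v$ and $\bph-\theta=(1-\bph)\bar v$. Hence \eqref{window} reads
\begin{equation}\label{g}
Dz=-\ga g,\qquad g:=\bph-\theta+\bph z=(1-\bph)\,\bar v+\bph\,z .
\end{equation}

\section{Static links: stability independent of the delays}

In this section $\tau=0$, all $b_l$ and $\be_i$ vanish, and $t=0,1,2,\dots$. Then \eqref{qy}--\eqref{rate} are the optimality conditions for maximizing $\sum_i(w_i\log x_i-d_ix_i)$ under the capacity constraints, so that $w(t)$ determines $x(t)$ and $q(t)$; see Mo and Walrand \cite{MoWalrand}. Given integers $k_i\ge0$, consider
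\begin{equation}\label{disc}
w_i(t+1)=(1-\ga_i)w_i(t)+\ga_i\big(d_i\,x_i(t-k_i)+\al_i\big),\qquad i=1,\dots,N,
\end{equation}
with arbitrary positive values of $w_i(0)$ and of $x_i(t)$ for $t<0$. For $k_i=0$ this is the self-clocking model of \cite{WWL} without feedback delay. For $k_i>0$ it is the variant of \eqref{FAST} in which an old measurement is combined with the window that produced it.

Let $S(a)=a-1-\log a$ for $a>0$. This function is convex, vanishes only at $1$, and tends to infinity at $0$ and at $\infty$. The next inequality is of the same kind as those of Csisz\'ar and Tusn\'ady \cite{CT} for alternating minimization.

\begin{lem}\label{lemS}
For all positive windows, $\sum_iw_i^*S(x_i/x_i^*)\le\sum_iw_i^*S(w_i/w_i^*)$.
\end{lem}

\begin{proof}
Put $a_i=w_i/w_i^*$ and $\xi_i=x_i/x_i^*$, so that $T_i/T_i^*=a_i/\xi_i$. By convexity,
$$
(q_i-q_i^*)(x_i-x_i^*)=w_i^*\Big(\frac{a_i}{\xi_i}-1\Big)(\xi_i-1)=w_i^*S'(\xi_i)(a_i-\xi_i)\le w_i^*\big(S(a_i)-S(\xi_i)\big).
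$$
The sum of the left-hand sides is $\sum_l(p_l-p_l^*)(y_l-y_l^*)$, which is nonnegative by \eqref{linkpass}.
\end{proof}

\begin{thm}\label{thmdisc}
For every network, all $\ga_i\in(0,1]$ and all $k_i\ge0$, the equilibrium $w^*$ of \eqref{disc} is globally asymptotically stable, and all solutions converge to it geometrically. If $k_i=0$ and $\ga_i=\ga$ for all $i$, then
\begin{equation}\label{geom}
\sum_iw_i^*S\Big(\frac{w_i(t)}{w_i^*}\Big)\le\big(1-\ga\min_i\theta_i\big)^t\sum_iw_i^*S\Big(\frac{w_i(0)}{w_i^*}\Big).
\end{equation}
\end{thm}

\begin{proof}
We have $a_i(t+1)=(1-\ga_i)a_i(t)+\ga_i\mu_i\xi_i(t-k_i)+\ga_i\theta_i$. As $S$ is convex and $S(1)=0$,
$$
S(a_i(t+1))\le(1-\ga_i)S(a_i(t))+\ga_i\mu_iS(\xi_i(t-k_i)).
$$
Since $\mu_i<1$, there is $\kappa\in(0,1)$ with $\kappa^{k_i}(\kappa-1+\ga_i)\ge\ga_i\mu_i$ for all $i$. Define
$$
V_i(t)=\frac1{\kappa-1+\ga_i}\Big[S(a_i(t))+\ga_i\mu_i\sum_{j=1}^{k_i}\kappa^{j-k_i-1}S(\xi_i(t-j))\Big].
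$$
Then
$$
V_i(t+1)-\kappa V_i(t)\le-S(a_i(t))+\frac{\ga_i\mu_i\kappa^{-k_i}}{\kappa-1+\ga_i}S(\xi_i(t))\le S(\xi_i(t))-S(a_i(t)).
$$
By Lemma \ref{lemS}, $V=\sum_iw_i^*V_i$ satisfies $V(t+1)\le\kappa V(t)$. This gives stability and geometric convergence. For \eqref{geom}, take $\kappa=1-\ga\min_i\theta_i$.
\end{proof}

\section{General links: stability with delayed measurements}

We return to the general model of Section 2. In \eqref{window} an old measurement multiplies the {\it current} window, and the size of the lag must now be restricted. Define the mean lag by
$$
m_i=\int s\,dK_i(s)\quad\text{(continuous source)},\qquad m_i=1+\int\lceil s\rceil\,dK_i(s)\quad\text{(sampled source)},
$$
and let $\widehat K_i(\omega)=\int\e^{\ii\omega s}dK_i(s)$. Our hypotheses are the following.
\begin{itemize}
\item[(H1)] There is $\de_0>0$ such that $\int\e^{\de_0s}\,dK_i(s)<\infty$ for all $i$.
\item[(H2)] If $\be_i=0$, then $\ga_im_i\le1$.
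\item[(H3)] If $\be_i=1$, then source $i$ is continuous, $\Delta_i=T_i$, $\ga_i<1$, and $\sup_{\omega\ne0}|H_i(\omega)|<2$, where
$$
H_i(\omega)=\widehat K_i(\omega)+\ga_i\Big(\frac{\widehat K_i(\omega)-1}{\ii\omega}-1\Big).
$$
\end{itemize}
They involve neither the network nor the numbers $\al_i$ and $d_i$. For a sampled source, (H2) implies $\ga_i\le1$. Pointwise relations below are understood almost everywhere.

Four lemmas are needed. The first provides a priori bounds.

\begin{lem}\label{lembound}
Assume (H2) and (H3). For every solution, the functions $w_i,x_i,p_l$ are bounded, and there is $t_0\ge\tau$ such that $w_i(t)\ge\al_i$ for all $i$ and $t\ge t_0$. If $\tau=0$, the bounds are uniform for initial data in a bounded set, and one may take $t_0=0$ whenever $w_i(0)\ge\al_i$ for all $i$.
\end{lem}

\begin{proof}
By \eqref{rate} and \eqref{window}, each source satisfies
\begin{equation}\label{xbounds}
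0<(1-\be\ga)\,w/T\le x\le(w+\al)/T .
\end{equation}
Hence $x_i(t)\le y_l(t+\tau_{li})\le c_l+b_lp_l'(t+\tau_{li})$ for $l\in i$ and $t\ge\tau$. Let $X=\max_l(c_l+b_l)$, and fix a source. If its route contains a link with $b_l=0$, then $x\le X$ for $t\ge\tau$. Otherwise $q$ is locally absolutely continuous, and $q'\ge1$ where $x>X$.

Put $W=\max\{3\al,\,2dX/(1-\be\ga)\}$, and suppose that $w\ge W$ on a time interval $J\subset[\tau,\infty)$. By \eqref{xbounds}, $x>X$ at the points of $J$ where $q<d$. In either case, it follows that $q\ge d$ on $J$, except on an initial piece of duration at most $d$. Since $dn/dt$ is bounded above, the clock length of this piece is at most a constant $s_1$.

Choose $s_0$ with $K([0,s_0])\ge1/2$, and let $s_2=s_0+s_1$. Suppose that $n\ge n(\tau)+s_2$, with $n$ an integer in the sampled case, and that $w(n)\ge W+\ga\al(s_2+1)$. As $Dw\le\ga\al$, we have $w\ge W$ on $[n-s_2,n]$, and also on $[n,n+1)$ in the sampled case. Thus $(Aq)(n)\ge d/2$, so $\bph(n)\ge1/3$ and $Dw(n)\le0$. Together with $Dw\le\ga\al$, this shows that $w$ is bounded.

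Next, $T_i(t-\tau_{li})\ge p_l(t)$, so \eqref{xbounds} gives $p_ly_l\le C$ for $t\ge\tau$. Where $p_l>C/c_l$ we therefore have $b_lp_l'=y_l-c_l<0$. This is impossible if $b_l=0$, and forces $p_l$ to decrease if $b_l>0$. Hence $p_l$ is bounded.

Consequently there is $\ph_1\in(0,1)$ with $\ph,\bph\le\ph_1$, and each clock is a bi-Lipschitz map of $\R$ onto $\R$. From $Dw\ge\ga(\al-\ph_1w)$ we get $\liminf w\ge\al/\ph_1>\al$, and we see that the inequality $w\ge\al$ is preserved. If $\tau=0$, the above bounds depend on the solution only through bounds for its initial data.
\end{proof}

The second lemma is linear and concerns a single source. Let $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ be the norm and the inner product of $L^2=L^2((0,\infty),dn)$. Elements of $L^2$ are extended by zero to $n<0$, so that $A$ acts on $L^2$ with norm at most $1$. We call $\zeta\in L^2$ {\it admissible} if $\zeta\in H^1(0,\infty)$ in the continuous case, and if $\zeta$ is constant on each $[k,k+1)$ in the sampled case.

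\begin{lem}\label{lemlin}
There are $C>0$ and $\ep_0\in(0,1/2]$, depending only on $\ga$ and $K$, such that the following holds for $\ep\in(0,\ep_0]$, $f\in L^2$, $\zeta$ admissible and $h=-D\zeta/\ga$.

(i) If $\ga m\le1$, then
$$
\ip{f-Af+h}{\zeta}\le\tfrac{1-\ep}2\|f\|^2+\tfrac12\|h\|^2+C\ep^2\|\zeta\|^2+C\zeta(0)^2 .
$$

(ii) If the source is continuous and $\sup|H|<2$, then
$$
\ip{f-Af+h}{\zeta}+\ip{Af-\ga f}{h}\le(1-\ep)\big(\|f\|^2+\|h\|^2\big)+C\zeta(0)^2 .
$$
\end{lem}

\begin{proof}
Let $(B\zeta)(n)=\int\zeta(n+s)\,dK(s)$. For admissible $\zeta$ we have $\ip{f-Af}{\zeta}=\ip{f}{\zeta-B\zeta}$.

Suppose first that the source is sampled. Then $|\zeta(n+s)-\zeta(n)|\le\ga\sum_{j=0}^{\lceil s\rceil-1}|h(n+j)|$, so $\|\zeta-B\zeta\|\le\ga(m-1)\|h\|\le(1-\ga)\|h\|$. Summing the identity $D(\zeta^2)=-2\ga h\zeta+\ga^2h^2$ gives $\ip h\zeta=\frac\ga2\|h\|^2+\zeta(0)^2/(2\ga)$. Hence (i) holds for $\ep\le\ga$.

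Now let the source be continuous. Then $\ip h\zeta=\zeta(0)^2/(2\ga)$, and
\begin{equation}\label{tail}
(\zeta-B\zeta)(n)=\ga\int_0^\infty h(n+s)K((s,\infty))\,ds,\qquad \int_0^\infty\e^{\ii\omega s}K((s,\infty))\,ds=\frac{\widehat K(\omega)-1}{\ii\omega}.
\end{equation}
The left-hand side of (ii) equals $\ip f{\zeta-B\zeta+Bh-\ga h}+\ip h\zeta$. By \eqref{tail}, the function $\zeta-B\zeta+Bh-\ga h$ is the restriction to $(0,\infty)$ of the image of $h$ under the Fourier multiplier $H$. Plancherel's theorem gives (ii).

In (i) we may assume $m>0$, since otherwise $B\zeta=\zeta$. By \eqref{tail}, $|1-\widehat K(\omega)|=m|\omega||\widehat\pi(\omega)|$, where $\pi(s)=K((s,\infty))/m$ is a probability density. The function
$$
1-|\widehat\pi(\omega)|^2=\iint\big(1-\cos\omega(s-s')\big)\pi(s)\pi(s')\,ds\,ds'
$$
is continuous, is positive for $\omega\ne0$, and tends to $1$ at infinity. By Fatou's lemma, its quotient by $\omega^2$ has a positive lower limit at $0$. So it is at least $c\min\{\omega^2,1\}$ for some $c>0$. For $\ep\le c$ it follows that
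$$
\omega^2|\widehat\pi(\omega)|^2\le(1-\ep)\omega^2+\ep^2/c,\qquad\omega\in\R .
$$
Apply Plancherel's theorem to the function in $H^1(\R)$ which equals $\zeta$ for $n\ge0$ and $\zeta(0)\e^n$ for $n<0$. Since $\ga m\le1$, we obtain
$$
\|\zeta-B\zeta\|^2\le(1-\ep)\|h\|^2+C\ep^2\|\zeta\|^2+C\zeta(0)^2 .
$$
Now (i) follows from $\ip f{\zeta-B\zeta}\le\frac{1-\ep}2\|f\|^2+\frac1{2(1-\ep)}\|\zeta-B\zeta\|^2$.
\end{proof}

The third lemma is used only for sources with a timer. It deals with the fact that the algorithm averages $q=d\,\ph/(1-\ph)$, and not $\ph$ itself. For $\ph\in[0,1)$ write
$$
r(\ph)=\frac\ph{1-\ph},\qquad \psi(\ph)=(\ph-\theta)^2\Big(\frac1{1-\ph}-\frac12\Big).
$$

\begin{lem}\label{lempoint}
Let $z\ge\theta-1$, and let $\nu$ be a probability measure with compact support in $[0,1)$. Define $\bph$ by $r(\bph)=\int r\,d\nu$, and put $g=\bph-\theta+\bph z$. Then
$$
\int\big[z(\ph-\theta)-\psi(\ph)\big]\,d\nu(\ph)-gz+\tfrac12g^2\le-\tfrac16\,\bph z^2 .
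$$
\end{lem}

\begin{proof}
Denote the integrand by $F(\ph)$, and put $\bar u=\bph-\theta$ and $a=z+1-\theta\ge0$. Substitution of $g=\bar u+\bph z$ gives
\begin{equation}\label{Fbar}
F(\bph)-gz+\tfrac12g^2=-\bph\Big[\Big(1-\frac\bph2\Big)z^2-\bar uz+\frac{\bar u^2}{1-\bph}\Big].
\end{equation}
Moreover $F(\ph)=\text{const}-\mu^2r(\ph)+k(\ph)$, where $k(\ph)=a\ph+\ph^2/2$. Therefore
$$
Y:=\int F\,d\nu-F(\bph)=\int k\,d\nu-k(\bph).
$$
Let $s=a+\bph=1+z+\bar u$. If $s\ge1/2$, then
$$
k(\ph)-k(\bph)=s(\ph-\bph)+\tfrac12(\ph-\bph)^2\le s\Big[\ph-\bph+\frac{(\ph-\bph)^2}{1-\ph}\Big]=s(1-\bph)^2\big(r(\ph)-r(\bph)\big),
$$
so $Y\le0$. The bracket in \eqref{Fbar} is at least $z^2/2-\bar uz+\bar u^2\ge z^2/4$, and the claim follows.

If $s<1/2$, we use $k(\ph)=r(\ph)(1-\ph)(a+\ph/2)$ and the identity
$$
(1-\ph)(a+\ph/2)=\tfrac18\big[(1+2a)^2-(1-2a-2\ph)^2\big].
$$
They give $Y\le r(\bph)(1-2s)^2/8$. Since $\bph\le s$ and $0<1-2s\le(1-s)^2$, we get $Y\le\bph(1-s)^2/8=\bph(z+\bar u)^2/8$. As $\bph<1/2$, it remains to note that
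$$
\tfrac34z^2-\bar uz+\bar u^2-\tfrac18(z+\bar u)^2=\tfrac58z^2-\tfrac54\bar uz+\tfrac78\bar u^2\ge\tfrac5{28}z^2\ge\tfrac16z^2 .
$$
This proves the lemma.
\end{proof}

We come to the central estimate. Fix a solution, and let $t_0$ be as in Lemma \ref{lembound}. A {\it $\de$-weight} is a positive, integrable, locally Lipschitz function $\rho$ on $[t_0,\infty)$ with $\rho(t_0)=1$ and $|\rho'|\le\de\rho$. We extend it by $1$ to $t<t_0$, and put
$$
E_i(\rho)=\int_{t_0}^\infty\rho\,(z_i^2+v_i^2)\,dt<\infty .
$$
Let $M$ be a common bound for the numbers $|z_i(t_0)|$ and for the functions $|v_i|$ on $(-\infty,t_0)$.

\begin{lem}\label{lempass}
Assume (H1)--(H3). There are $\eta,\de_1,C>0$, depending only on the parameters and on the bounds for the solution, such that for every $\de$-weight $\rho$ with $\de\le\de_1$ and every $i$,
\begin{equation}\label{pass}
\int_{t_0}^\infty\rho\,(q_i-q_i^*)(x_i-x_i^*)\,dt\le-\eta E_i(\rho)+CM^2 .
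\end{equation}
Moreover, $\int_{t_0}^\infty\rho\,g_i^2\,dt\le C(E_i(\rho)+M^2)$.
\end{lem}

\begin{proof}
{\it Step 1: the weight.} Translate the clock so that $n(t_0)=0$ in the continuous case, and $n(t_0)\in[0,1)$ in the sampled case; in the latter, $z=z(t_0)$ on $[0,1)$. For $n\ge0$ define $\chi(n)=\rho(t(n))^{1/2}$ and $\chi(n)=\rho(t(\lfloor n\rfloor))^{1/2}$, respectively. Since the clock is bi-Lipschitz, $\chi\in L^2$, $\chi(0)=1$, and
$$
|\log\chi(n+s)-\log\chi(n)|\le C\de(1+s),\qquad n,s\ge0 .
$$
Put $\zeta=\chi z$, $h=-D\zeta/\ga$ and $E=\|\zeta\|^2+\|\chi v\|^2$. The function $\zeta$ is admissible, $|\zeta(0)|\le M$, and \eqref{g} gives
\begin{equation}\label{hg}
\|h-\chi g\|\le C\de\|\zeta\| .
\end{equation}
We write $\Err$ for any quantity bounded in modulus by $C(\de E+M\sqrt E+M^2)$.

Let $f_0$ be $v$ or $u$, and recall that $|u|\le|v|$. For $n\ge s$, the difference between $\chi(n)f_0(n-s)$ and $(\chi f_0)(n-s)$ is at most $(\e^{C\de(1+s)}-1)|\chi f_0|(n-s)$ in modulus. On $(0,s)$, the function $\chi(n)f_0(n-s)$ has norm at most $M\sqrt s\,\e^{C\de(1+s)}$. We integrate with respect to $K$ and use (H1). In the sampled case we also use that averaging over the intervals $[k,k+1)$ is a contraction which commutes with multiplication by $\chi$. For small $\de$ this yields
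\begin{equation}\label{comm}
\|\chi Af_0-A(\chi f_0)\|\le C(\de\sqrt E+M).
\end{equation}
In particular $\|\chi\bar v\|^2\le\|\chi v\|^2+\Err$. As $|g|\le|\bar v|+|z|$, we obtain $\|\chi g\|+\|h\|\le C(\sqrt E+M)$, which proves the last assertion of the lemma. Similarly, $\psi=\psi(\ph)$ satisfies $0\le\psi\le v^2$, so that
$$
\int_0^\infty\chi(n)^2\psi(n-s)\,dn\le\e^{C\de(1+s)}\Big(\int_0^\infty\chi^2\psi\,dn+sM^2\Big).
$$
Therefore
\begin{equation}\label{psi}
\int\chi^2A\psi\le\int\chi^2\psi+\Err .
\end{equation}
Here and in the next two steps, integrals are taken over $n\in(0,\infty)$.

\smallskip
{\it Step 2: the supply rate.} We have $(q-q^*)(w/T-x^*)=w^*v(z-v)/(1+v)$.

For an RTT clock, $dt=\la T^*(1+v)\,dn$, and $\la=1$ if $\be=1$. Hence
$$
(q-q^*)(x-x^*)\,dt=\la w^*T^*\sigma\,dn,\qquad \sigma:=vz-v^2-\be\ga\,vg .
$$
By \eqref{g},
$$
G:=(g-\bar v)(z-g)=\bph(1-\bph)(z-\bar v)^2\ge0 .
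$$
Put $f=\chi v$. Expanding the product that defines $G$, and using \eqref{hg} and \eqref{comm}, we find
$$
\int\chi^2(\sigma+G)=\ip{f-Af+h}{\zeta}+\ip{Af-\be\ga f}{h}-\|f\|^2-\|h\|^2+\Err .
$$
If $\be=0$, we apply Lemma \ref{lemlin}(i) and $\ip{Af}h\le\frac12\|f\|^2+\frac12\|h\|^2$. If $\be=1$, we apply Lemma \ref{lemlin}(ii). In both cases, for all $\ep\in(0,\ep_0]$,
\begin{equation}\label{key}
\int\chi^2(\sigma+G)\le-\tfrac\ep2\|f\|^2+C\ep^2E+\Err .
\end{equation}

For a timer, $\be=0$, $dt=\la\,dn$ and $v/(1+v)=u/\mu$. Hence
$$
(q-q^*)(x-x^*)\,dt=\frac{\la w^*}\mu\,\sigma\,dn,\qquad \sigma:=uz-uv=uz-\tfrac12u^2-\psi .
$$
Since $w\ge\al$, we have $z\ge\theta-1$. Also $r(\ph)=q/d$ and $r(\bph)=Aq/d$. For each $n$, we may thus apply Lemma \ref{lempoint} to the distribution $\nu$ of $\ph$ under the average $A$. It gives
$$
G:=\tfrac16\bph z^2\le A\psi-zAu+gz-\tfrac12g^2 .
$$
Now put $f=\chi u$. From \eqref{hg}--\eqref{psi},
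$$
\int\chi^2(\sigma+G)\le\ip{f-Af+h}{\zeta}-\tfrac12\|f\|^2-\tfrac12\|h\|^2+\Err ,
$$
and Lemma \ref{lemlin}(i) shows that \eqref{key} holds for a timer as well.

\smallskip
{\it Step 3: coercivity.} For both clocks,
\begin{equation}\label{coer}
z^2\le C(\bar v^2+G).
\end{equation}
Indeed, if $\bph\le\theta/2$, then $|\bar v|\ge|\bph-\theta|\ge\theta/2$, while $z$ is bounded. If $\theta/2<\bph\le\ph_1<1$, then $G$ dominates a fixed positive multiple of $(z-\bar v)^2$ or of $z^2$. Since also $|u|\ge(1-\ph_1)|v|$, \eqref{coer} implies $E\le C_1(\|f\|^2+\int\chi^2G)+\Err$, with $C_1$ independent of $\ep$ and $\de$. By \eqref{key},
$$
\int\chi^2\sigma\le-\frac\ep2\Big(\|f\|^2+\int\chi^2G\Big)+C\ep^2E+\Err\le-\Big(\frac\ep{2C_1}-C\ep^2\Big)E+\Err .
$$
Fix $\ep$ so small that the coefficient of $E$ is negative. In the sampled case, replacing $\chi^2$ by $\rho$ and removing the interval $(0,n(t_0))$ changes the left-hand side by another term $\Err$. Finally we take $\de_1$ small, absorb $M\sqrt E$ by Young's inequality, and use $E_i(\rho)\le CE$. This gives \eqref{pass}.
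\end{proof}

The main result now follows by summation over the sources.

\begin{thm}\label{main}
Consider \eqref{qy}--\eqref{window} on an arbitrary network, and assume (H1)--(H3).

(a) Every solution satisfies $w_i(t)\to w_i^*$ as $t\to\infty$, and $q_i-q_i^*$, $x_i-x_i^*$ belong to $L^2(0,\infty)$, for $i=1,\dots,N$.

(b) Let $\tau=0$. For every solution there is $\de>0$ such that $\e^{\de t}(w_i-w_i^*)$ is bounded and $\e^{\de t}(q_i-q_i^*)$, $\e^{\de t}(x_i-x_i^*)$ belong to $L^2(0,\infty)$.

(c) Let $\tau=0$. There are $M_0,C,\de>0$ with the following property. If the initial windows, the histories $q_i$, and the values $p_l(0)$ with $b_l>0$ differ by at most $M\le M_0$ from $w_i^*$, $q_i^*$ and $p_l^*$, for some $p^*\in P^*$, then $|w_i(t)-w_i^*|\le CM\e^{-\de t}$ for all $t\ge0$.
\end{thm}

\begin{proof}
(a) Fix $p^*\in P^*$, put $P=\frac12\sum_lb_l(p_l-p_l^*)^2$, and take $\rho(t)=\e^{-\de(t-t_0)}$ with $0<\de\le\de_1$. By \eqref{qy}, the sum over $i$ of the left-hand sides of \eqref{pass} is
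$$
I=\sum_l\sum_{i\ni l}\int_{t_0+\tau_{li}}^\infty\rho(t-\tau_{li})\big(p_l(t)-p_l^*\big)\big(x_i(t-\tau_{li})-x_i^*\big)\,dt .
$$
The solution is bounded and $\de\int_{t_0}^\infty\rho=1$. So replacing $\rho(t-\tau_{li})$ by $\rho(t)$, and the lower limit by $t_0$, changes $I$ by a quantity bounded independently of $\de$. From \eqref{linkpass},
$$
I\ge\int_{t_0}^\infty\rho P'\,dt-C\ge-P(t_0)-C .
$$
By Lemma \ref{lempass}, $\sum_iE_i(\rho)$ is bounded independently of $\de$. Letting $\de\to0$, we see that $z_i,v_i,g_i$ are square integrable. So is $x_i-x_i^*$, because $|x_i-x_i^*|\le C(|z_i|+|v_i|+|g_i|)$. Finally, $z_i$ is either Lipschitz, or constant on time intervals whose lengths lie between two positive constants. Hence $z_i(t)\to0$.

(b) Put
$$
Q(t)=\min_{p^*\in P^*}\tfrac12\sum_lb_l\big(p_l(t)-p_l^*\big)^2,\qquad U(t)=\sum_ls_l^*p_l(t)\ge0 .
$$
The function $Q$ is locally absolutely continuous. For a.e.\ $t$ we have $Q'\le\sum_lb_l(p_l-p_l^*)p_l'$, where $p^*$ is a minimizer at time $t$. Since $\tau=0$, \eqref{linkpass} gives
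$$
\sum_i(q_i-q_i^*)(x_i-x_i^*)=\sum_l(p_l-p_l^*)(y_l-y_l^*)\ge Q'+U .
$$
By Hoffman's theorem \cite{Hoffman}, the distance from a point to the solution set of a consistent finite system of linear inequalities is at most a constant times the largest violation of these inequalities at that point. Thus ${\rm dist}(p,P^*)\le C(\sum_i|v_i|+U)$. As $U$ is bounded, $Q\le C(\sum_iv_i^2+U)$.

For $R>t_0$ take the $\de$-weight $\rho(t)=\e^{\de(R-t_0-|t-R|)}$. If $\de$ is small, integration by parts yields
$$
\int_{t_0}^\infty\rho\,(Q'+U)\,dt\ge-Q(t_0)+\int_{t_0}^\infty\rho\,(U-\de Q)\,dt\ge-Q(t_0)-C\de\sum_iE_i(\rho).
$$
We fix $\de$ so small that also $C\de\le\eta/2$, apply Lemma \ref{lempass}, and let $R\to\infty$. The result is
\begin{equation}\label{expint}
\sum_i\int_{t_0}^\infty\e^{\de(t-t_0)}(z_i^2+v_i^2+g_i^2)\,dt\le C\big(M^2+Q(t_0)\big).
\end{equation}
For a continuous source, the derivative of $\e^{\de(t-t_0)}z_i^2$ is bounded by a constant times the integrand. For a sampled source, $z_i$ is piecewise constant as in (a). In both cases,
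\begin{equation}\label{exppoint}
z_i(t)^2\le C\big(M^2+Q(t_0)\big)\e^{-\de(t-t_0)},\qquad t\ge t_0 .
\end{equation}
Now \eqref{expint} and \eqref{exppoint} give (b), with $\de/2$ in place of $\de$.

(c) Since $w_i^*>\al_i$, for small $M_0$ Lemma \ref{lembound} allows us to take $t_0=0$, with bounds that do not depend on the solution. Moreover $Q(0)\le CM^2$. The claim follows from \eqref{exppoint}.
\end{proof}

\begin{rmk}
If all $b_l$ are positive, then $q_i$ is Lipschitz, so that $q_i(t)\to q_i^*$ and $x_i(t)\to x_i^*$ pointwise. By Lemma \ref{lemS}, the same is true in the static model with $\tau=0$, outside a null set of times.
\end{rmk}

For continuous sources, the bound in (H2) cannot be relaxed, whatever the kernel and the clock.

\begin{thm}\label{sharp}
Consider a continuous source with $\be=0$, whose kernel satisfies (H1), and suppose that $\ga m>1$. For suitable $\al>0$ and $b>0$, the equilibrium of the network formed by this source and one link is linearly unstable.
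\end{thm}

\begin{proof}
Take $\tau=0$. Here $x^*=c$ and $\theta=\al/(\al+cd)$. Near the equilibrium $p>0$, so \eqref{link} reads $bT^*v'=c(z-v)/(1+v)$. Let $\Delta^*$ be the equilibrium value of $\Delta$, and $\kappa=bT^*/(c\Delta^*)$. In clock time, the linearization is
$$
\kappa\,\frac{dv}{dn}=z-v,\qquad\frac{dz}{dn}=-\ga(\theta z+\mu Av),
$$
with characteristic equation
$$
(\kappa\Lambda+1)(\Lambda+\ga\theta)+\ga(1-\theta)\int\e^{-\Lambda s}\,dK(s)=0 .
$$
For small $\ep>0$, choose $\al$ and $b$ so that $\theta=\ep^3$ and $\kappa=\ep^{-2}$, and put $\Lambda=\ep\xi$. The equation becomes
$$
(\xi+\ep)(\xi+\ga\ep^2)+\ga(1-\ep^3)\int\e^{-\ep\xi s}\,dK(s)=0 .
$$
By (H1), the left-hand side is analytic near $(\xi,\ep)=(\ii\sqrt\ga,0)$, and it equals $\xi^2+\ga+\ep(1-\ga m)\xi+O(\ep^2)$. The implicit function theorem gives a root $\xi=\ii\sqrt\ga+\ep(\ga m-1)/2+O(\ep^2)$. Its real part is positive for small $\ep>0$.
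\end{proof}

\begin{rmk}
For continuous sources with $\be=0$, the condition $\ga m\le1$ is therefore necessary for linear stability on all networks, and sufficient for global convergence on all networks. The unstable example uses an integrator link with heavy cross traffic. We do not claim that (H2) is optimal for networks with static links only, or for sampled sources, nor that (H3) is optimal.
\end{rmk}

\section{Examples}

In the following examples the network is arbitrary.

\begin{exmp}
Consider continuous sources with constant feedback delays $h_i\ge0$,
$$
w_i'(t)=\ga_i\Big(\al_i-\frac{q_i(t-h_i)}{d_i+q_i(t-h_i)}\,w_i(t)\Big),
$$
with static or integrator links. This is the case of a timer with $\la_i=1$, where $K_i$ is the unit mass at $h_i$. Theorem \ref{main} applies if $\ga_ih_i\le1$ for all $i$, that is, if the gain per feedback delay lies in the range $(0,1]$ prescribed by the protocol. By Theorem \ref{sharp}, no larger range works on all networks.
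\end{exmp}

\begin{exmp}
Let each source apply \eqref{FAST} once per period of its own timer, or once per round trip of its own, with static or integrator links. Periods and phases are arbitrary. If $\bar q_i$ is the average over the period just ended, then $m_i=1$, and all gains $\ga_i\in(0,1]$ are allowed. If the measurement has a further lag of at most one period, then $m_i\le2$, and all $\ga_i\le1/2$ are allowed.
\end{exmp}

\begin{exmp}
Consider the joint model with a feedback delay of one round trip, so that $\be=1$, $\Delta=T$ and $\widehat K(\omega)=\e^{\ii\omega}$. With $a=\cos(\omega/2)$ and $j=\sin(\omega/2)/(\omega/2)$, we have $H(\omega)=\e^{\ii\omega}+\ga(j\e^{\ii\omega/2}-1)$ and
$$
|H(\omega)|^2=(1+\ga)^2-4\ga a^2+2\ga(1-\ga)ja+\ga^2j^2 .
$$
Moreover $|j|\le(2+|a|)/3$. For $|\omega|\le\pi$ this is the classical inequality $(\sin s)/s\le(2+\cos s)/3$, and for $|\omega|\ge\pi$ it follows from $|j|\le2/\pi$. For $\ga=9/10$ we get
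$$
|H(\omega)|^2\le3.97+0.48|a|-3.45a^2<3.99 .
$$
Since $|H(\omega)|$ is convex in $\ga$ and equals $1$ at $\ga=0$, (H3) holds for every $\ga\le9/10$. Thus Theorem \ref{main} gives global convergence for any routes and any distribution of round-trip times. This may be compared with the linear result for one link in \cite{TJAL}.
\end{exmp}

\begin{exmp}
Suppose that, besides the delay of one round trip, a continuous source with $\Delta=T$ smooths its measurements by an exponential filter whose time constant is one third of a round trip. The memory is now infinite, and
$$
\widehat K(\omega)=\frac{3\e^{\ii\omega}}{3-\ii\omega},\qquad m=\frac43,\qquad\int s^2\,dK(s)=\frac{17}9 .
$$
For $\be=0$, the exact range of gains that work on all networks is $\ga\le3/4$. For $\be=1$, put $J(\omega)=(\widehat K(\omega)-1)/(\ii\omega)$. If $|\omega|\le1.7$, then \eqref{tail} gives $|J-1|\le\frac13+\frac{17}{18}|\omega|<1.94$. If $|\omega|\ge1.7$, then $|\widehat K|<0.88$ and $|J-1|<2.11$. For $\ga\le1/2$ we obtain $|H|\le1.97$ in both cases. Hence (H3) holds, and the joint model with this filter converges globally on every network for all gains up to $1/2$.
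\end{exmp}

\end{document}
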